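\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\om}{\underline{\omega}}
\newcommand{\wk}{\mathrm{wk}}
\newcommand{\wx}{\mathrm{wk\text{-}ex}}
\newcommand{\oo}{\mathrm{ord}}
\newcommand{\Tate}{\mathrm{Tate}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Eichler integrals, supersingular discs and congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
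\subjclass[2020]{Primary 11F33, 14F40}

\begin{abstract}
  We give a short proof of the theorem of Kazalicki and Scholl that
  weakly modular forms on subgroups of finite index in $SL_2(\Z)$
  satisfy congruences of Atkin and Swinnerton-Dyer type. The Frobenius
  endomorphism is constructed directly from the substitution
  $q\mapsto q^p$, without crystals or de Rham complexes. This is
  possible because each supersingular disc contains a circle on which
  the substitution is still defined and Eichler integrals already
  converge. The argument applies in weight $k$ to every good prime
  $p\ge5$, including those with $p\le k-2$.
\end{abstract}

\maketitle

\section{Introduction}

Atkin and Swinnerton-Dyer \cite{ASD} found that the Hecke recursion,
although false for cusp forms on noncongruence subgroups, survives there
as a congruence modulo powers of $p$. Scholl \cite{Sch} proved such
congruences in arbitrary weight, and Kazalicki and Scholl \cite{KS}
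extended them to forms with poles at the cusps. Their main theorem says
that if a polynomial in Frobenius kills the class of a weakly exact form
$f$ of weight $k$, then the same polynomial gives a recursion for the
Fourier coefficients of $f$, valid modulo $p^{(k-1)s}$ at indices
divisible by $p^s$.

The proof in \cite{KS} has three layers. Weakly exact forms, modulo the
image of $\partial^{k-1}=(q\,d/dq)^{k-1}$, are identified with the
hypercohomology of a complex of two line bundles. By means of the Hodge
filtration, and after inverting $(k-2)!$, this complex is compared with
the logarithmic de Rham complex of a symmetric power of the Gauss--Manin
connection. Finally, the crystalline theory of \cite{Sch} supplies
Frobenius and its effect on $q$-expansions. The recent extensions to
meromorphic forms have similar foundations: Allen, Long and Saad
\cite{ALS} enlarge Scholl's complex, and Bordignon \cite{Bor} takes a
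Frobenius-stable lattice from log-crystalline cohomology. Both assume
$p>k-2$.

In this paper we work with the forms themselves. We show that
\begin{equation}\label{eq:intro}
  p^{k-1}f(q^p)=g+\partial^{k-1}h,
\end{equation}
where $g$ is again weakly exact and $h$ is an overconvergent $p$-adic
form with \emph{integral} coefficients. Frobenius is the map
$[f]\mapsto[g]$, and the congruences follow by iterating
\eqref{eq:intro}. To find $h$, it is enough to write down its principal
part at each supersingular point. In a local parameter $u$ we do this on
the circle $|u|=p^{-1/2}$. The two inequalities
\[
  \frac1{p-1}<\frac12<\frac p{p+1}\qquad(p\ge5)
\]
say that on this circle the solutions of $\partial^{k-1}F=f$ converge by
the trivial estimate, and that the canonical subgroup exists. One
application of Taylor's formula then gives the required integrality
(Proposition \ref{prop:key}). Apart from standard facts about modular
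curves, the only input is the existence of the canonical subgroup.

Several of the ideas are old. The overconvergence of $q\mapsto q^p$ is
due to Deligne, Dwork, Lubin and Katz \cite{Dw,Ka}. Coleman \cite{Col}
described Frobenius, with $p$ inverted, as $f\mapsto p^{k-1}f(q^p)$ on
overconvergent forms modulo $\partial^{k-1}$; this is also the starting
point of \cite{Bor}. Comparing two liftings of Frobenius by Taylor's
formula is the basic device of crystalline theory, and in weight two our
calculation is the one in Katz's account \cite{KaJ}. What is added here
is the direct proof of the integral decomposition \eqref{eq:intro} in
all weights.

The congruences are deduced in \S\ref{sec:summary} from two properties,
which are proved in \S\S\ref{sec:rev}--\ref{sec:frob}. In
\S\ref{sec:cris} we check that our Frobenius is the one named in
\cite{KS}; this is the only place where the crystalline definition
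appears. The known facts about its characteristic polynomial (integer
coefficients, Weil numbers as roots) therefore apply. They play no part
in the proof of the congruences and we do not reprove them. References
to \cite{KS} follow the arXiv version.

\section{Summary of results}\label{sec:summary}

Fix a prime $p\ge5$ and an integer $k\ge2$, and put
\[
  \kappa=\langle k-1\rangle=\min\{\ord_p(p^j/j!)\mid j\ge k-1\}\le k-1.
\]
Let $X'$ be one of the curves $X_1(N)$ $(N\ge5)$, $X(N)$ or
$X(N)^{\mathrm{arith}}$ $(N\ge3)$ over $\Z_p$, with $p\nmid N$. Let $X$
be a smooth projective curve over $\Z_p$, not necessarily connected,
with a finite map to $X'$ which is \'etale away from the cusps. This is
the situation of \cite[\S4]{KS}. At the end of \S\ref{sec:frob} we
reduce to it the case of a subgroup $\Gamma\subset SL_2(\Z)$ of finite
index, under the hypotheses of \cite[\S2]{KS}.

Write $Z\subset X$ for the reduced cuspidal divisor, $Y=X-Z$, and $E/Y$
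for the pullback of the universal elliptic curve. With $\om$ the usual
line bundle, the modular and weakly modular forms of weight $w$ are
\[
  M_w=\Gamma(X,\om^w),\qquad M_w^{\wk}=\Gamma(Y,\om^w).
\]
At a cusp $z$, evaluation on the Tate curve gives an expansion
$\tilde f=\sum b(n)t^n\in R_z((t))$. Here $R_z/\Z_p$ is finite and
unramified, and $t$ is a parameter with $\delta t^m=q$ and
$m,\delta\in R_z^*$ (Abhyankar's lemma). The operator
$\partial=q\,d/dq$ multiplies $t^n$ by $n/m$, and $\partial^{k-1}$ takes
$M^{\wk}_{2-k}$ to $M^{\wk}_k$ (see \S\ref{sec:rev}).

\begin{defn}[{\cite[\S5]{KS}}]
  A form $f\in M_k^{\wk}$ is \emph{weakly exact} if
  $b(n)\in n^{k-1}R_z$ for all $n<0$ and all cusps $z$. These forms make
  up a module $M_k^{\wx}$, and
  \[
    DR^*=M_k^{\wx}/\partial^{k-1}M_{2-k}^{\wk}.
  \]
\end{defn}

Let $\sigma$ denote the Frobenius of any unramified extension of $\Z_p$,
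and let $\gamma\in1+pR_z$ satisfy $\gamma^m=\delta^p/\sigma(\delta)$. The
substitution
\begin{equation}\label{eq:Vcusp}
  V\colon\sum b(n)t^n\mapsto\sum\sigma(b(n))\gamma^nt^{np}
\end{equation}
lifts the $p$-th power map and sends $q$ to $q^p$. Put
$\tilde\phi=p^{k-1}V$, so that
\begin{equation}\label{eq:comm}
  \tilde\phi\,\partial^{k-1}=\partial^{k-1}V.
\end{equation}
We shall establish the following two properties.
\begin{itemize}
\item[(A)] There is a canonical endomorphism $\phi$ of $DR^*$ such that,
  for each $f\in M_k^{\wx}$, the class $\phi[f]$ has a representative
  $g$ satisfying
  \[
    \tilde g\equiv\tilde\phi\tilde f
    \pmod{p^\kappa\partial^{k-1}R_z((t))}
  \]
  at every cusp. If $f\in M_k$, such a $g$ exists in
  $p^\kappa M_k^{\wx}$.
\item[(B)] For every $i\ge0$,
  \[
    (M_k+p^iM_k^{\wx})\cap\partial^{k-1}M_{2-k}^{\wk}
    =p^i\partial^{k-1}M_{2-k}^{\wk}.
  \]
\end{itemize}
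By Proposition \ref{prop:cris}, $\phi$ is the endomorphism $\phi_p$ of
\cite{KS}.

\medskip\noindent\emph{Congruences}

Let $\fo$ be the ring of integers of a finite extension of $\Q_p$, and
extend all maps $\fo$-linearly. Since $\fo$ is free over $\Z_p$, both
properties persist. Consider either a cusp of $X$ with $R_z=\Z_p$, or
the cusp $\infty$ of a group $\Gamma$ as above, and write
$\tilde f=\sum b(n)t^n=\sum a(n)q^{n/m}$.

\begin{thm}[Kazalicki--Scholl; part (ii) is due to Scholl]\label{thm:main}
  Let $f\in M_k^{\wx}\otimes\fo$, and let $H=\sum_{j=0}^rA_jT^j\in\fo[T]$
  satisfy $H(\phi)[f]=0$.
  \begin{itemize}
  \item[(i)] For every integer $n$ divisible by $p^s$,
    \[
      \sum_{j=0}^rp^{(k-1)j}A_j\,a(n/p^j)\equiv0\pmod{p^{(k-1)s}}.
    \]
  \item[(ii)] For $f\in M_k\otimes\fo$ the modulus can be replaced by
    $p^{(k-1)s+\langle k-1\rangle}$.
  \end{itemize}
\end{thm}

As in the proof in \cite{KS}, the sum stands for $\delta^{-n/m}$ times
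the coefficient of $t^n$ in $H(\tilde\phi)\tilde f$. That coefficient is
\[
  \sum_{j\,:\,p^j\mid n}p^{(k-1)j}A_j\,\gamma^{(n-n/p^j)/(p-1)}\,b(n/p^j).
\]

\begin{proof}
  Let $z$ be any cusp, and put $I=\partial^{k-1}R_z((t))\otimes\fo$. The
  $n$-th coefficient of an element of $I$ is divisible by $n^{k-1}$. So
  it suffices to prove
  \begin{equation}\label{eq:goal}
    H(\tilde\phi)\tilde f\in I,\qquad\text{and}\qquad
    H(\tilde\phi)\tilde f\in p^\kappa I\quad\text{in case (ii).}
  \end{equation}
  By \eqref{eq:comm}, $\tilde\phi I\subset I$. Starting from $f_0=f$,
  repeated use of (A) therefore gives representatives $f_j$ of
  $\phi^j[f]$ with $\tilde f_j\equiv\tilde\phi^j\tilde f$ modulo
  $p^\kappa I$. The form $f'=\sum A_jf_j$ has expansion congruent to
  $H(\tilde\phi)\tilde f$ modulo $p^\kappa I$. Its class is zero, so its
  expansion lies in $I$. In case (ii) we can take $f_1$, and then by
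  linearity every $f_j$ with $j\ge1$, in
  $p^\kappa M_k^{\wx}\otimes\fo$. By (B), the expansion of $f'$ then
  lies in $p^\kappa I$.
\end{proof}

\section{First examples}

For $\Gamma=SL_2(\Z)$ and $k=12$, the polynomial $T^2-\tau(p)T+p^{11}$
kills the class of $E_4^6/\Delta-1464E_4^3=\sum a(n)q^n$
\cite[\S3]{KS}. Applying the theorem at the index $np$ and dividing by
$p^{11}$, we get for all $p\ge5$
\[
  a(np)-\tau(p)a(n)+p^{11}a(n/p)\equiv0\pmod{p^{11s}}
  \qquad\text{if }p^s\mid n.
\]

The case $k=2$ shows how the proof of (A) will go. Near a supersingular
point, $f$ is a differential $dF$, where $F(u)$ is a power series whose
derivatives are all integral. The operator $V$ sends $u$ to
$u^p+\epsilon$, where $\epsilon$ is a Laurent series divisible by $p$.
Ignoring $\sigma$,
\[
  F(u^p+\epsilon)=F(u^p)+\sum_{j\ge1}F^{(j)}(u^p)\,\epsilon^j/j!.
\]
The first term has denominators but no pole, while the second has poles
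but no denominators. Hence the principal part of $VF$ is integral.
Formula \eqref{eq:key} below is the same splitting in weight $k$.

\section{Review of \cite{Ka}}\label{sec:rev}

\subsection*{The operator $\partial^{k-1}$}
Serre's derivative $\vartheta=\partial-wE_2/12$ is a connection on
$\om^w$ followed by the Kodaira--Spencer isomorphism
$\Omega^1\simeq\om^2$ \cite[A1.3, A1.4]{Ka}. It is defined on $Y$,
because $Y$ is \'etale over $X'$. For $h$ of weight $w$, put $h_0=h$ and
$h_{n+1}=\vartheta h_n-n(n+w-1)E_4h_{n-1}/144$. Induction on $n$, using
$12\,\partial E_2=E_2^2-E_4$, gives the familiar formula
(cf.~\cite[\S5]{Za})
\[
  \partial^nh=\sum_{i=0}^n\binom ni
  \Bigl(\prod_{l=i}^{n-1}(w+l)\Bigr)\Bigl(\frac{E_2}{12}\Bigr)^{n-i}h_i.
\]
For $w=2-k$ and $n=k-1$ only the term $i=n$ remains. Thus
$\partial^{k-1}$ is a differential operator $\om^{2-k}\to\om^k$ on $Y$.
In terms of an \'etale coordinate $u$ and a local generator of $\om$, it
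has the shape
\begin{equation}\label{eq:L}
  L=\sum_{i=0}^{k-1}\alpha_i\,(d/du)^i,\qquad
  \alpha_i\in\cO_Y,\quad\alpha_{k-1}\in\cO_Y^*.
\end{equation}

\subsection*{$p$-adic forms}
Let $\Sigma$ be the finite set of supersingular points of the special
fibre of $X$. Let $\cU$ be the $p$-adic completion of $X-\Sigma$, and put
\[
  M_w^{\oo}=\bigcup_n\Gamma(\cU,\om^w(nZ)).
\]
Every component of the special fibre contains a cusp, so these forms are
determined by their expansions at the cusps.

As $Y$ is affine, we can choose $u\in\cO(Y)$ and $e\in M_1^{\wk}$ such
that, at each $x\in\Sigma$, the form $e$ generates $\om$ and
$\widehat\cO_{Y,x}=W[[u]]$. Here $W=W_x$ is the ring of Witt vectors of
the residue field. Any $f\in M_w^{\oo}$ has a Laurent expansion $f_xe^w$
at $x$, where $f_x$ lies in
\[
  W((u))^\wedge=\Bigl\{\sum_{n\in\Z}c_nu^n\Bigm|c_n\in W,\
  c_n\to0\text{ as }n\to-\infty\Bigr\}.
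\]
The terms with $n<0$ form the \emph{principal part}. Principal parts may
be prescribed freely, in the sense that the sequence
\begin{equation}\label{eq:ML}
  0\to M_w^{\wk}\to M_w^{\oo}\to
  \bigoplus_{x\in\Sigma}W_x((u))^\wedge/W_x[[u]]\to0
\end{equation}
is exact. Indeed, for large $n$ the bundle $\cL=\om^w(nZ)$ has
$H^1(X,\cL)=0$, which gives exact sequences
\[
  0\to\Gamma(X,\cL)/p^i\to\Gamma(\cU,\cL/p^i)\to
  \bigoplus_x(W_x/p^i)((u))\big/(W_x/p^i)[[u]]\to0.
\]
Take the inverse limit over $i$, and then the union over $n$.

\subsection*{The canonical subgroup}
We need the cases $\varpi=1$ and $\varpi=\sqrt p$ of the following
result.

\begin{thm}[Lubin; {\cite[Theorem 3.1]{Ka}}]\label{thm:can}
  Let $\varpi\in\overline\Q_p$ with $0\le\ord_p\varpi<p/(p+1)$, and let
  $B$ be a $p$-adically complete algebra over the integers of
  $\Q_p(\varpi)$. An elliptic curve over $B$, together with a section
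  $\beta$ of $\om^{1-p}$ such that $\beta E_{p-1}=\varpi$, has a
  canonical finite flat subgroup $C$ of order $p$. It commutes with base
  change, reduces modulo $p/\varpi$ to the kernel of Frobenius, and is
  $\mu_p$ for the Tate curve.
\end{thm}

For an ordinary curve, $C$ is the connected part of the $p$-torsion,
whatever $\varpi$ may be.

Suppose the curve is $E_y$, with $y\in Y(B)$. Level structures lift
uniquely and $Y$ is \'etale over $X'$. Hence the Frobenius image of
$y\bmod p/\varpi$ has a unique lifting $y'\in Y(B)$ corresponding to the
deformation $E_y/C$. The dual $\check\pi$ of the isogeny
$\pi\colon E_y\to E_y/C$ induces $\check\pi^*\colon\om_y\to\om_{y'}$.
This map is invertible if $\varpi=1$, and in general it is invertible
over $B[1/p]$, because $\pi^*\check\pi^*=p$. For $f$ of weight $w$ put
\[
  (Vf)(y)=(\check\pi^*)^{-w}f(y').
\]

First take $\varpi=1$, and let $B$ be the coordinate ring of $\cU-Z$.
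Then $V$ is a multiplicative operator on forms over $\cU-Z$, and on
functions it lifts the $p$-th power map. We have
$\Tate(q)/\mu_p=\Tate(q^p)$, and $\check\pi^*$ matches the canonical
differentials. By the uniqueness of $y'$, the operator $V$ acts on
expansions by \eqref{eq:Vcusp}. It therefore preserves $M_w^{\oo}$, and
\eqref{eq:comm} holds on $M_{2-k}^{\oo}$. At $x\in\Sigma$ write
\begin{equation}\label{eq:int}
  Vu=u^p+\epsilon,\quad Ve=\mu e;\qquad
  \epsilon\in pW((u))^\wedge,\quad\mu^{\pm1}\in W((u))^\wedge.
\end{equation}
Then
\begin{equation}\label{eq:Vx}
  (Vf)_x=\mu^wf_x^\sigma(u^p+\epsilon)\qquad\text{for }f\in M_w^{\wk}.
\end{equation}
For $w=0$ the two sides are ring homomorphisms which agree modulo $p$
and on the \'etale coordinate $u$, so they are equal. The general case
follows by multiplicativity.

Next take $\varpi=\sqrt p$, and let $B\subset W((u))^\wedge[\sqrt p]$ be
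the ring of series
\[
  \sum_{n\ge0}c_nu^n+\sum_{n>0}d_n(\sqrt p/u)^n,\qquad
  c_n,d_n\in W[\sqrt p],\quad d_n\to0.
\]
The Hasse invariant has a simple zero at $x$ (Igusa's theorem,
\cite[12.4.3]{KM}). So $E_{p-1}/e^{p-1}$ is $u$ times a unit of $B$, and
it divides $\sqrt p$. Theorem \ref{thm:can} applies, and gives
\begin{equation}\label{eq:over}
  \epsilon\in\sqrt p\,B,\qquad\mu^{\pm1}\in B[1/p].
\end{equation}

\section{Eichler integrals at a supersingular point}\label{sec:local}

Fix $x\in\Sigma$ and put $\rho=p^{-1/2}$. The analytic functions on the
circle $|u|=\rho$ form the Banach algebra
\[
  \cC=\Bigl\{\sum_{n\in\Z}c_nu^n\Bigm|c_n\in W[1/p],\
  |c_n|\rho^n\to0\text{ as }n\to\pm\infty\Bigr\},
\]
with norm $\max|c_n|\rho^n$. Let $\cC^+$ be the subalgebra of series
without principal part; it contains $W[[u]]$. The elements of $\cC$ with
coefficients in $W$ form a closed subring, which is also a subring of
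$W((u))^\wedge$. We begin with the classical $p$-adic form of Cauchy's
existence theorem.

\begin{lem}\label{lem:ode}
  Let $Q$ be a square matrix and $\mathbf b$ a column vector over
  $W[[u]]$. Then $\mathbf y'=Q\mathbf y$ has a fundamental matrix which
  is invertible over $\cC^+$. The system
  $\mathbf y'=Q\mathbf y+\mathbf b$ has a solution over $\cC^+$, and all
  its solutions over $\cC$ have entries in $\cC^+$.
\end{lem}

\begin{proof}
  Differentiating either system repeatedly shows that, for a formal
  solution with $\mathbf y(0)$ integral, every $\mathbf y^{(j)}(0)$ is
  integral. Since
  \[
    \|u^j/j!\|\le p^{-j/2+j/(p-1)}\le p^{-j/4},
  \]
  such a solution has entries in $\cC^+$. Moreover the fundamental
  matrix $P$ with $P(0)=1$ satisfies $\|P-1\|<1$, so it is invertible.
  Two solutions over $\cC$ differ by $P\mathbf c$ with $\mathbf c'=0$,
  that is, with $\mathbf c$ constant.
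\end{proof}

By \eqref{eq:L}, the lemma applies to the equation $Ly=f$ for any
$f\in W[[u]]$, on taking $\mathbf y=(y,y',\dots,y^{(k-2)})$.

By \eqref{eq:over}, the series $\epsilon$ and $\mu^{\pm1}$ belong to
$\cC$, and $\|\epsilon\|\le\rho$. So \eqref{eq:Vx} extends to a
continuous map $V_w\colon\cC^+\to\cC$. Writing $y^*=y^\sigma(u^p)$, we
have
\begin{equation}\label{eq:taylor}
  V_wy=\mu^wy^\sigma(u^p+\epsilon)
  =\mu^w\sum_{j\ge0}(y^{(j)})^*\,\frac{\epsilon^j}{j!}.
\end{equation}
As $Y$ is affine, the expansions of elements of $M_{2-k}^{\wk}[1/p]$ are
dense in $\cC^+$. Hence \eqref{eq:comm} gives, by continuity,
\begin{equation}\label{eq:LV}
  LV_{2-k}\,y=p^{k-1}V_kLy\qquad\text{for }y\in\cC^+.
\end{equation}

\begin{prop}\label{prop:key}
  Let $F\in\cC^+$, and suppose that $f=LF$ lies in $W[[u]]$. Then the
  principal part of $V_{2-k}F$ has coefficients in $p^\kappa W$.
\end{prop}

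\begin{proof}
  By Lemma \ref{lem:ode}, the equation $Ly=0$ has solutions
  $y_1,\dots,y_{k-1}\in\cC^+$ whose Wronskian matrix is invertible over
  $\cC^+$. So there are $\lambda_l\in\cC^+$ with
  \[
    F^{(i)}=\sum_l\lambda_ly_l^{(i)}\qquad(0\le i\le k-2).
  \]
  The leading coefficient of $L$ is a unit, so in the ring
  $W[[u]][d/du]$ we may divide with remainder:
  \[
    (d/du)^j=D_jL+(\text{an operator of order}\le k-2).
  \]
  Here $D_j=0$ for $j\le k-2$. Applying this to $F$ and to the $y_l$, we
  find
  \[
    F^{(j)}=\sum_l\lambda_ly_l^{(j)}+D_jf\qquad\text{for all }j\ge0.
  \]
  Substitution in \eqref{eq:taylor} gives
  \begin{equation}\label{eq:key}
    V_{2-k}F=\sum_l\lambda_l^*\,V_{2-k}\,y_l
    +\mu^{2-k}\sum_{j\ge k-1}(D_jf)^*\,\frac{\epsilon^j}{j!}.
  \end{equation}
  By \eqref{eq:LV}, $V_{2-k}\,y_l$ is a solution of $Ly=0$ in $\cC$, so
  it lies in $\cC^+$ by Lemma \ref{lem:ode}. Thus the first sum has no
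  principal part. By \eqref{eq:int}, $\mu^{2-k}$ has coefficients in
  $W$, and the $j$-th term of the second sum has coefficients in
  $(p^j/j!)W\subset p^\kappa W$.
\end{proof}

\section{Frobenius on weakly exact forms}\label{sec:frob}

Let $M_w^\dagger$ be the module of $h\in M_w^{\oo}$ such that
$h_x\in\cC$ for every $x\in\Sigma$. It is equivalent to ask that
$h_x\in B[1/p]$, and this does not depend on the choice of $u$ and $e$.
By \eqref{eq:Vx} and \eqref{eq:taylor},
$VM_w^{\wk}\subset M_w^\dagger$.

\begin{thm}\label{thm:dec}
  For every $f\in M_k^{\wk}$ there are $g\in M_k^{\wk}$ and
  $h\in p^\kappa M_{2-k}^\dagger$ with
  \begin{equation}\label{eq:dec}
    p^{k-1}Vf=g+\partial^{k-1}h.
  \end{equation}
  Moreover $M_k^{\wk}\cap\partial^{k-1}M_{2-k}^\dagger
  =\partial^{k-1}M_{2-k}^{\wk}$.
\end{thm}

\begin{proof}
  At each $x\in\Sigma$, Lemma \ref{lem:ode} provides $F_x\in\cC^+$ with
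  $LF_x=f_x$. By Proposition \ref{prop:key} and \eqref{eq:ML}, there is
  an $h\in p^\kappa M_{2-k}^\dagger$ which has at each $x$ the same
  principal part as $V_{2-k}F_x$. Define $g$ by \eqref{eq:dec}. Then
  \eqref{eq:LV} gives
  \[
    g_x=L(V_{2-k}F_x-h_x)\in\cC^+,
  \]
  so $g\in M_k^{\wk}$ by \eqref{eq:ML}.

  For the last assertion, let $h\in M_{2-k}^\dagger$ with
  $\partial^{k-1}h\in M_k^{\wk}$. Then $Lh_x\in W[[u]]$, so
  $h_x\in\cC^+$ by Lemma \ref{lem:ode}. Hence $h\in M_{2-k}^{\wk}$ by
  \eqref{eq:ML}.
\end{proof}

\begin{proof}[Proof of \textup{(A)}]
  Let $f$ be weakly exact. At any cusp, and for $n<0$, the $n$-th
  coefficients of both $p^{k-1}Vf$ and $\partial^{k-1}h$ are divisible
  by $n^{k-1}$. So $g$ is weakly exact, and we define
  \[
    \phi[f]=[g].
  \]
  By the last assertion of Theorem \ref{thm:dec}, $[g]$ is independent
  of the choice of $h$. It vanishes if $f=\partial^{k-1}f_0$ with
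  $f_0\in M_{2-k}^{\wk}$, because then $g=\partial^{k-1}(Vf_0-h)$. Thus
  $\phi$ is a well-defined linear endomorphism of $DR^*$. Expanding
  \eqref{eq:dec} at a cusp gives the congruence in (A). If $f\in M_k$,
  then $Vf$ has no poles at the cusps, and
  $p^{-\kappa}g=p^{k-1-\kappa}Vf-\partial^{k-1}(p^{-\kappa}h)$ is still
  integral and weakly exact.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
  The right side is clearly contained in the left. Conversely, let
  $h\in M_{2-k}^{\wk}$ with $\partial^{k-1}h\in M_k+p^iM_k^{\wx}$. The
  coefficients of $h$ of negative index, at every cusp, are then
  divisible by $p^i$. So $h\bmod p^i$ is a section of $\om^{2-k}$ on the
  whole of $X\otimes\Z/p^i$. If $k>2$ it is zero, since $\om$ is ample.
  If $k=2$ it lifts to an element of $\Gamma(X,\cO_X)$, which $\partial$
  kills. In both cases
  $\partial^{k-1}h\in p^i\partial^{k-1}M_{2-k}^{\wk}$.
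\end{proof}

\subsection*{Subgroups of finite index}
The passage to a group $\Gamma$ is by the usual auxiliary level
structure, as in \cite[5.2]{Sch} and \cite[\S3]{KS}. Over $\Z_p$, the
hypotheses of \cite[\S2]{KS} provide:
\begin{itemize}
\item a smooth projective model $X_\Gamma$, finite over the $j$-line and
  \'etale away from $j=0,1728,\infty$;
\item a parameter $t$ at the rational cusp $\infty$, with $\delta t^m=q$
  and $6m,\delta\in\Z_p^*$;
\item if $-1\notin\Gamma$, a model of the bundle of forms of weight one,
  with its Kodaira--Spencer isomorphism and its generator at $\infty$.
\end{itemize}
Let $X$ be the normalisation of $X_\Gamma\times_{\mathbb P^1}X(3)$. If
$-1\notin\Gamma$, replace it by the normalised double cover which
parametrises isomorphisms between the two bundles of weight one
respecting Kodaira--Spencer. In either case
$Y(\C)=\Gamma\backslash(\mathfrak H\times G)$, where $\mathfrak H$ is the
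upper half-plane and $G=GL_2(\Z/3)$. So $Y\to Y(3)$ is \'etale in
characteristic zero, as well as at the generic points of the special
fibre. By purity it is \'etale, and by Abhyankar's lemma $X$ is smooth.

The forms on $\Gamma$ are the $G$-invariant forms on $X$. As $\#G=48$ is
prime to $p$, the module $DR^*$ for $\Gamma$ is the $G$-invariant part of
that for $X$, and its Frobenius is obtained by restriction. At a cusp
$z$ above $\infty$, with parameter $t_z$, the parameter $t$ is a unit of
$R_z$ times $t_z^d$ with $p\nmid d$. The inclusion
$\Z_p((t))\subset R_z((t_z))$ therefore commutes with $V$ and $\partial$,
and preserves the $p$-adic order of exponents. Thus \eqref{eq:goal} at
$z$ implies \eqref{eq:goal} at $\infty$. This completes the proof of
Theorem \ref{thm:main}.

\section{Comparison with the crystalline structure}\label{sec:cris}

We recall how $\phi_p$ is defined in \cite[\S\S2--3]{Sch} and \cite{KS}.
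By (B), $DR^*$ is torsion-free, so we may invert $p$ throughout.

Let $(\cF,\nabla)$ be the canonical extension to $X$ of
$\Sym^{k-2}H^1_{\mathrm{dR}}(E/Y)$. A form $f$ of weight $k$ defines a
differential $\eta_f$ with values in $\om^{k-2}\subset\cF$, and there is
a differential operator $\iota\colon\om^{2-k}\to\cF$ with
$\nabla\iota(h)=\eta_{\partial^{k-1}h}$. The map $[f]\mapsto[\eta_f]$ is
used to transport Frobenius from
$H^1(X,\cF\otimes\Omega^\bullet(\log Z))$ to $DR^*$. This group can be
computed on the $p$-adic completion of $X$. Poles of finite order along
$Z$ may be allowed, because the residues of $\nabla$ are nilpotent.

A local lifting $\psi$ of Frobenius, compatible with $Z$, induces an
endomorphism $\Phi_\psi$ of the de Rham complex. For two liftings and an
\'etale coordinate $u$ one has
$\Phi_{\psi'}\eta-\Phi_\psi\eta=\nabla\xi$, where
\[
  \xi=\sum_{j\ge1}\frac{(\psi'u-\psi u)^j}{j!}\,
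  \Phi_\psi\bigl(\nabla_{d/du}^{\,j-1}(\eta/du)\bigr).
\]
If the domains of the two liftings cover the special fibre, then
$\phi_p[\eta]$ is by definition the class of the \v Cech cocycle
$(\Phi_{\psi'}\eta,\Phi_\psi\eta,\xi)$.

\begin{prop}\label{prop:cris}
  $\phi=\phi_p$.
\end{prop}

\begin{proof}
  Take $\psi'=V$ on $\cU$, and let $\psi$ be the lifting $u\mapsto u^p$
  on a formal open neighbourhood $\cU'$ of $\Sigma$ in $Y$ on which $u$
  is \'etale. The isogeny $\pi$ lifts the relative Frobenius of $E$, so
  $\Phi_V$ is induced by $\pi^*$. On $\om$ it is therefore $pV$, since
  $\pi^*\check\pi^*=p$; and it multiplies $dq/q$ by $p$. With $g$ and
  $h$ as in \eqref{eq:dec}, we obtain
  \[
    \Phi_V\eta_f=\eta_{p^{k-1}Vf}=\eta_g+\nabla\iota(h),
    \qquad
    \nabla(\iota(h)-\xi)=\Phi_\psi\eta_f-\eta_g.
  \]
  The last expression is regular on $\cU'$. The expansion of
  $\iota(h)-\xi$ at $x\in\Sigma$ has entries in $\cC$, because
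  $h_x\in\cC$ and $\|\epsilon^j/j!\|\to0$. By Lemma \ref{lem:ode} it has
  no principal part, so $\iota(h)-\xi$ extends to $\cU'$. The cocycle
  defining $\phi_p[\eta_f]$ thus differs from $(\eta_g,\eta_g,0)$ by the
  coboundary of $(\iota(h),\iota(h)-\xi)$.
\end{proof}

\begin{rem}
  The main theorem of \cite{KS} assumes $p\ge5$, as we have done. The
  variant for curves $X\to X'$ in \cite[\S6]{KS} also admits $p=2,3$,
  provided that $p>k-2$. Our argument covers these cases after three
  substitutions. First, $E_{p-1}$ is replaced by a local lifting of the
  Hasse invariant. Secondly, as $(k-2)!$ is a unit, eliminating the
  intermediate components of $\nabla\iota(h)=\eta_f$ gives the shape
  \eqref{eq:L} without Serre's derivative \cite[proof of 2.7]{Sch}.
  Thirdly, the estimate for $\|u^j/j!\|$ is replaced by Dwork's theorem
  that $\nabla$ has a basis of horizontal sections on the disc $|u|<1$
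  \cite[3.1]{KaD}. By variation of constants this gives Lemma
  \ref{lem:ode} for $L$ and for $\nabla$. It also gives the convergence
  of $\xi$ in $\cC$, since in a horizontal basis $\xi$ is a fixed matrix
  times a Taylor series of the kind \eqref{eq:taylor}, with the term
  $j=0$ omitted.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ALS} M. Allen, L. Long, H. Saad, \emph{Atkin and
  Swinnerton-Dyer congruences for meromorphic modular forms},
  arXiv:2511.05718 (2025).

\bibitem{ASD} A. O. L. Atkin, H. P. F. Swinnerton-Dyer, \emph{Modular
  forms on noncongruence subgroups}, Proc. Sympos. Pure Math.
  \textbf{19}, Amer. Math. Soc., 1971, 1--25.

\bibitem{Bor} P. Bordignon, \emph{A $p$-adic cohomological approach to
  congruences of meromorphic modular forms}, arXiv:2601.12157 (2026).

\bibitem{Col} R. F. Coleman, \emph{Classical and overconvergent modular
  forms}, Invent. Math. \textbf{124} (1996), 215--241.

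\bibitem{Dw} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES
  \textbf{37} (1969), 27--115.

\bibitem{Ka} N. M. Katz, \emph{$p$-adic properties of modular schemes
  and modular forms}, Modular functions of one variable III, Lecture
  Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem{KaD} N. M. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki,
  exp.~409, Lecture Notes in Math. \textbf{317}, Springer, 1973,
  167--200.

\bibitem{KaJ} N. M. Katz, \emph{Crystalline cohomology, Dieudonn\'e
  modules, and Jacobi sums}, Automorphic forms, representation theory
  and arithmetic (Bombay, 1979), Springer, 1981, 165--246.

\bibitem{KM} N. M. Katz, B. Mazur, \emph{Arithmetic moduli of elliptic
  curves}, Ann. of Math. Studies \textbf{108}, Princeton Univ. Press,
  1985.

\bibitem{KS} M. Kazalicki, A. J. Scholl, \emph{Modular forms, de Rham
  cohomology and congruences}, Trans. Amer. Math. Soc. \textbf{368}
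  (2016), 7097--7117; arXiv:1301.5876.

\bibitem{Sch} A. J. Scholl, \emph{Modular forms and de Rham cohomology;
  Atkin--Swinnerton-Dyer congruences}, Invent. Math. \textbf{79} (1985),
  49--77.

\bibitem{Za} D. Zagier, \emph{Elliptic modular forms and their
  applications}, The 1-2-3 of modular forms, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
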